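\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Sobolev inequalities under constraints and sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hang and Wang showed that the vanishing of moments up to order $m$ improves the Sobolev inequality on $\Sp^n$ by a factor $\Theta(m,\theta,n)$, and asked for its value. We prove a Weyl law for $\Theta$ as $m\to\infty$ and find the limit in dimensions $2$, $8$ and $24$, where it comes from the hexagonal, $E_8$ and Leech lattices. In these dimensions we obtain inequalities with asymptotically optimal leading coefficient and with a lower order constant independent of $m$, among them a sequence of Moser--Trudinger--Onofri inequalities on $\Sp^2$.
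\end{abstract}

\maketitle

\section{Introduction}

For $1<p<n$ put $p^*=\frac{np}{n-p}$, and let $S_{n,p}$ be the best constant in the inequality $\|u\|_{L^{p^*}}\le S_{n,p}\|\nabla u\|_{L^p}$ on $\R^n$ (\cite{A1,T}). Aubin \cite{A2} discovered that on $\Sp^n$ this constant can be lowered when $|u|^{p^*}$ has its center of mass at the origin. Hang and Wang \cite{HW} extended his result to moments of any order.

Let $\mu$ be the standard measure on $\Sp^n$ and $\cP_m$ the space of restrictions of polynomials of degree at most $m$. A measure or density has \emph{vanishing moments up to order $m$} if it annihilates every $q\in\cP_m$ with $\int q\,d\mu=0$. For $0<\theta<1$ let
\begin{equation}
\Theta(m,\theta,n)=\inf\sum_i\nu_i^\theta ,
\end{equation}
the infimum being over the probability measures $\sum_i\nu_i\delta_{x_i}$ on $\Sp^n$ with this property. The theorem of \cite{HW} says that if $|u|^{p^*}$ has vanishing moments up to order $m$, then for every $\varepsilon>0$,
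\begin{equation}\label{HW}
\|u\|_{L^{p^*}}^p\le\Big(\frac{S_{n,p}^p}{\Theta(m,\frac{n-p}n,n)}+\varepsilon\Big)\|\nabla u\|_{L^p}^p+c(m,\varepsilon)\|u\|_{L^p}^p .
\end{equation}
For $m=1,2,3$ the number $\Theta^{1/(1-\theta)}$ equals $2$, $n+2$, $2n+2$, and for $n=1$ it equals $m+1$ (\cite{HW,P}). Finding $\Theta$ in general is posed as an open problem in \cite{HW}. Our first result answers it to leading order in three dimensions $n\geq2$.

\begin{theorem}\label{thm1}
For all $n\ge1$ and $0<\theta<1$, the limit
\[
\gamma(n,\theta)=\lim_{m\to\infty}m^{-n}\,\Theta(m,\theta,n)^{\frac1{1-\theta}}
\]
exists in $(0,\infty)$. If $n\in\{2,8,24\}$, then $\gamma(n,\theta)=\gamma_n$ for every $\theta$, where
\[
\gamma_2=\frac{\sqrt3}{2\pi},\qquad \gamma_8=\frac1{13440\,\pi^4},\qquad\gamma_{24}=\frac{|\Sp^{24}|}{(4\pi)^{24}} .
\]
\end{theorem}

The same law holds on every closed manifold (Proposition \ref{weyl}). In dimensions $8$ and $24$, almost minimizing measures converge near most points to the $E_8$ or Leech lattice (Proposition \ref{crystal}).

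The constant $c(m,\varepsilon)$ in \eqref{HW} comes from a compactness argument, which gives no control as $m$ grows. We show that a single constant serves for all $m$, with no asymptotic loss in the leading coefficient.

\begin{theorem}\label{thm2}
Assume $n\in\{2,8,24\}$, $1<p\le2$ and $p<n$. There is $C=C(n,p)$ such that for every $m\ge1$ and every $u\in W^{1,p}(\Sp^n)$ for which $|u|^{p^*}$ has vanishing moments up to order $m$,
\begin{equation}\label{sob}
\|u\|_{L^{p^*}}^p\le\Big(1+\frac Cm\Big)\frac{S_{n,p}^p}{\gamma_n^{p/n}m^p}\|\nabla u\|_{L^p}^p+C\|u\|_{L^p}^p .
\end{equation}
For $2<p<n$ and $\varepsilon>0$ the same holds with $1+\varepsilon+\frac Cm$ in place of $1+\frac Cm$, and with $C=C(n,p,\varepsilon)$.
\end{theorem}

The model for these results is a sequence of Lebedev--Milin inequalities on the circle, observed by Widom \cite{W}. If $u$ is an $H^1$ function on the unit disk, $\int_{\Sp^1}u\,d\mu=0$, and $e^u$ has vanishing moments up to order $m$ on $\Sp^1$, then
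\begin{equation}\label{widom}
\log\Big(\frac1{2\pi}\int_{\Sp^1}e^u d\mu\Big)\le\frac1{4\pi(m+1)}\|\nabla u\|_{L^2}^2 .
\end{equation}
Chang and Hang \cite{ChH} looked for an analogue on $\Sp^2$. Let $N_m$ be the least number of atoms of a probability measure on $\Sp^2$ with vanishing moments up to order $m$. If $\int u\,d\mu=0$ and $e^{2u}$ has vanishing moments up to order $m$, then
\begin{equation}\label{CH}
\log\Big(\frac1{4\pi}\int_{\Sp^2}e^{2u}d\mu\Big)\le\frac1{4\pi N_m}\|\nabla u\|_{L^2}^2+c_m .
\end{equation}
This is proved in \cite{ChH} with an $\varepsilon$ added to the coefficient, and in the form above by Zhou and Zou \cite{ZZ}. Unlike \eqref{widom}, it has a coefficient whose asymptotics are unknown and an uncontrolled additive constant. The next inequality has neither defect.

\begin{theorem}\label{thm3}
There is an absolute constant $C$ with the following property. If $m\ge1$, $u\in H^1(\Sp^2)$, $\int u\,d\mu=0$, and $e^{2u}$ has vanishing moments up to order $m$, then
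\begin{equation}\label{mto}
\log\Big(\frac1{4\pi}\int_{\Sp^2}e^{2u}d\mu\Big)\le\Big(1+\frac Cm\Big)\frac{1}{2\sqrt3\,m^2}\|\nabla u\|_{L^2}^2+C .
\end{equation}
\end{theorem}

By Lemma \ref{opt}, the numbers $S_{n,p}^p\gamma_n^{-p/n}$ and $\frac1{2\sqrt3}$ cannot be lowered, however large $C$ is. We do not determine the best $C$, nor the asymptotics of $N_m$.

Earlier sharp results concern a fixed $m$. For $m=1$ see Gui and Moradifam \cite{GuM}, Frank, Jin, Wang and Xiong \cite{FJWX}, and Wei, Yan and Ye \cite{WYY}. In \cite{ZZ} the $\varepsilon$ in \eqref{HW} is removed for $p=2$ and $m\le3$, and partitions of unity are used to estimate $c(m,\varepsilon)$ in terms of $\varepsilon$.

We use the functions which make the Cohn--Elkies sphere packing bound \cite{CE} sharp. They were constructed by Viazovska \cite{V} for $n=8$ and by Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} for $n=24$. For $n=2$ we rely on the recent computer assisted preprint \cite{Op}. Our proofs accept any Cohn--Elkies function, so these works are needed only to make the upper and lower bounds meet and to describe the equality case.

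The lower bound in Theorem \ref{thm1} is the linear programming method for designs \cite{DGS,Y}, which Gorbachev related to Euclidean packing (see the account in \cite{Hu}). Duals of dense lattices are familiar as sparse point sets with a spectral gap \cite{TZS}. The work closest to Theorem \ref{thm1} is that of Huang \cite{Hu}. By assembling local sampling sets and adding a positive correction, he bounds the number of nodes in asymptotically isometric $L^2$ sampling of polynomials by packing densities, sharply on balls of dimension $8$ and $24$. Here the moment conditions have to hold exactly, which we arrange with many atoms of small total mass. The main new step toward Theorem \ref{thm3} is a linear programming bound with a variable weight (Lemma \ref{wlp}).

In Section \ref{s2} we pass between measures on a manifold and measures on $\R^n$ with a spectral gap. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. In Section \ref{s6} we prove that the coefficients are optimal, and discuss the additive constant and other dimensions.

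\section{Cubature measures at small scales}\label{s2}

Let $(M^n,g)$ be a smooth closed connected Riemannian manifold and $M_\lambda=(M,\lambda^2g)$, with $\lambda$ large. From now on the measure $\mu$, the distance $d$, the Laplacian and the balls $B_r(x)$ are those of $M_\lambda$, and $|M_\lambda|$ is its volume. We write $B_r$ for the open Euclidean ball about the origin. Constants $C,c>0$ do not depend on $\lambda$ or on the measures and functions being estimated.

Let $E$ be the span of the eigenfunctions of $-\Delta$ with eigenvalue at most $1$. By Weyl's law, $\dim E\le C|M_\lambda|$. A positive measure $\nu$ on $M_\lambda$ is a \emph{cubature measure} if $\int q\,d\nu=\int q\,d\mu$ for all $q\in E$. When $M=\Sp^n$ we always take
\[
\lambda=\sqrt{m(m+n-1)},\qquad\text{so that } E=\cP_m .
\]
The Euclidean counterpart is the set $\cM$ of positive measures $\nu$ on $\R^n$ such that $\sup_x\nu(x+B_1)<\infty$ and the Fourier transform of $\nu-dx$ vanishes on $B_1$. Our convention is $\widehat K(\xi)=\int K(x)e^{-ix\cdot\xi}dx$.

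If $K$ is a real radial Schwartz function on $\R^n$, then $\widehat K(\xi)=\chi(|\xi|^2)$ with $\chi$ a Schwartz function on $\R$. We write $K_\lambda$ for the operator $\chi(-\Delta)$ on $M_\lambda$ and for its kernel. It is a semiclassical pseudodifferential operator of order $-\infty$, with parameter $1/\lambda$ and principal symbol $\chi(|\xi|_g^2)$ (\cite[Section 14.3]{Z}). In terms of kernels this gives
\begin{equation}\label{ker}
|K_\lambda(x,y)-K(d(x,y))|\le\frac C\lambda\,\Omega(x,y),\qquad\Omega(x,y)=(1+d(x,y))^{-n-1}.
\end{equation}
If a positive measure $\sigma$ gives mass at most $a$ to every unit ball, then summing over annuli gives
\begin{equation}\label{tail}
\int_{d(x,y)\ge R}\Omega(x,y)\,d\sigma(y)\le\frac{Ca}{1+R}\qquad(R\ge0).
\end{equation}

\begin{lemma}\label{mass}
Cubature measures on $M_\lambda$, and elements of $\cM$, give mass at most $C$ to every unit ball. In particular $\cM$ is compact for vague convergence.
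\end{lemma}

\begin{proof}
Take a nonzero radial $\psi$ with $0\le\widehat\psi\in C_c^\infty(B_{1/3})$. A multiple $K$ of $\psi^2$ satisfies $K\ge1$ on $B_1$, and $\widehat K$ is supported in $B_1$. For $\nu\in\cM$ we have $K*\nu=\widehat K(0)$, which gives the bound. For a cubature measure put $a=\sup_x\nu(B_1(x))$. Since $K_\lambda\nu=\widehat K(0)$, \eqref{ker} and \eqref{tail} give $a-Ca/\lambda\le\widehat K(0)$.
\end{proof}

Let $\lambda_j\to\infty$ and $x_j\in M$, and let $\sigma_j$ be signed measures on $M_{\lambda_j}$ with uniformly bounded total variation on unit balls. In normal coordinates at $x_j$, a subsequence converges vaguely to a measure $\sigma$ on $\R^n$. We call $\sigma$ a \emph{local limit}. By \eqref{ker} and \eqref{tail},
\begin{equation}\label{lim}
(K_{\lambda_j}\sigma_j)(\exp_{x_j}z)\to(K*\sigma)(z)\qquad(z\in\R^n).
\end{equation}
Taking $\widehat K\in C_c^\infty(B_1)$, we see that local limits of cubature measures belong to $\cM$.

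We now go in the opposite direction. Fix a small $\eta>0$. By the Vitali covering theorem there are finitely many charts
\[
\Phi_a:B_{r_a}\to M,\qquad\Phi_a(z)=\exp_{p_a}((1-2\eta)z),
\]
and cutoffs $\varphi_a\in C_c^\infty(B_{r_a};[0,1])$ with the following properties. The images are disjoint small convex balls. The singular values of $d\Phi_a$ lie in $[1-3\eta,1-\eta]$. Each $\varphi_a$ equals $1$ on a smaller concentric ball, and the images of these smaller balls have total volume at least $(1-\eta)|M|$. Let $J_a\le1$ be the Jacobian of $\Phi_a$, and put $\varphi=\sum_a\varphi_a\circ\Phi_a^{-1}$. The maps $\Phi_a^\lambda(z)=\Phi_a(z/\lambda)$ from $B_{\lambda r_a}$ to $M_\lambda$ obey the same bounds on singular values.

Given $\nu^a\in\cM$, possibly depending on $\lambda$, define on $M_\lambda$
\begin{equation}\label{patch}
\widetilde\nu=\sum_a(\Phi_a^\lambda)_*\big((\varphi_aJ_a)(\cdot/\lambda)\,\nu^a\big)+(1-\varphi)\mu .
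\end{equation}

\begin{lemma}\label{glue}
There are smooth functions $e_\lambda$ such that $\widetilde\nu-e_\lambda\mu$ and $\mu$ agree on $E$, and $\|e_\lambda\|_{C^1(M_\lambda)}\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Choose a radial $K$ with $\widehat K\in C_c^\infty(B_{1/(1-\eta)})$ and $\widehat K=1$ on $\overline{B_1}$. Put $e_\lambda=K_\lambda(\widetilde\nu-\mu)$. The first claim holds because $K_\lambda$ is symmetric and is the identity on $E$.

We have $\widetilde\nu-\mu=\sum_a(\Phi_a^\lambda)_*\big((\varphi_aJ_a)(\cdot/\lambda)(\nu^a-dz)\big)$. Consider a local limit $\sigma$ of these measures at points $x_j$, which we may assume converge in $M$. If their limit lies outside the charts, then $\sigma=0$. Otherwise, after recentering, the chart converges to a linear map $T$ with $\|T\|\le1-\eta$, and the factor $\varphi_aJ_a$ converges to a constant. Thus $\sigma$ is a multiple of $T_*(\nu-dz)$, where $\nu\in\cM$ is a limit of translates of the $\nu^a$. In both cases $\widehat\sigma$ vanishes on $B_{1/(1-\eta)}$, so $K*\sigma=0$. By \eqref{lim}, $e_\lambda\to0$ uniformly. The same argument with $\Delta K$ in place of $K$ shows that $\Delta e_\lambda\to0$ uniformly. The interior gradient estimate finishes the proof.
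\end{proof}

\section{The extremal problem for large $m$}\label{s3}

Write $\|\nu\|_\theta=\sum_i\nu_i^\theta$ if $\nu=\sum_i\nu_i\delta_{x_i}$ with distinct $x_i$, and $\|\nu\|_\theta=\infty$ if $\nu$ is not purely atomic. This quantity is monotone and subadditive in $\nu$. Define
\[
c_\theta(M_\lambda)=\inf_{\nu\text{ cubature}}\frac{\|\nu\|_\theta}{|M_\lambda|},\qquad
c(n,\theta)=\sup_{L>0}\,\inf_{\nu\in\cM}\frac{\|\nu|_{B_L}\|_\theta}{|B_L|}.
\]
On the sphere, normalizing the mass gives
\begin{equation}\label{scale}
\Theta(m,\theta,n)=(|\Sp^n|\lambda^n)^{1-\theta}c_\theta(\Sp^n_\lambda).
\end{equation}

For a periodic set $X\subset\R^n$ with $D$ points per unit volume, put $\nu_X=D^{-1}\sum_{x\in X}\delta_x$. Averaging over the translates of $X$ shows that
\begin{equation}\label{per}
c(n,\theta)\le D^{1-\theta}\quad\text{if }\nu_X\in\cM .
\end{equation}
By Poisson summation this applies to $X=2\pi\Lambda^*$, for any lattice $\Lambda$ with no nonzero vector in $B_1$. So $c(n,\theta)$ is finite.

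\begin{proposition}\label{weyl}
For every $M$ we have $\lim_{\lambda\to\infty}c_\theta(M_\lambda)=c(n,\theta)>0$.
\end{proposition}

\begin{proof}
First, $\|\nu|_{B_L}\|_\theta$ is lower semicontinuous under vague convergence. Indeed, if it is at most $a$ along a sequence, then the $k$th largest atom in $B_L$ has mass at most $(a/k)^{1/\theta}$, which is summable in $k$. Along a subsequence the position and mass of the $k$th atom converge for each $k$. The limit measure on $B_L$ is made of the limit atoms, and Fatou's lemma and subadditivity apply.

Fix $L$ and let $a_L=\inf_{\nu\in\cM}\|\nu|_{B_L}\|_\theta$. Taking local limits, we get $\|\nu|_{B_L(x)}\|_\theta\ge a_L-o(1)$, uniformly in $x$ and in the cubature measure $\nu$. Integration in $x$ gives
\[
(1+o(1))|B_L|\,\|\nu\|_\theta\ge(a_L-o(1))|M_\lambda| .
\]
Hence $\liminf c_\theta(M_\lambda)\ge c(n,\theta)$.

For the upper bound, choose the measures in \eqref{patch} so that $\|\nu^a|_{B_{\lambda r_a}}\|_\theta\le(c(n,\theta)+\eta)|B_{\lambda r_a}|$. Once $|e_\lambda|\le\eta$,
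\[
\nu=(1-\eta)(\widetilde\nu-e_\lambda\mu)+\eta\mu
\]
is a cubature measure. Its atomic part $\nu'$ satisfies
\[
\|\nu'\|_\theta\le(c(n,\theta)+\eta)(1-3\eta)^{-n}|M_\lambda| .
\]
The remaining part is positive and has mass at most $3\eta|M_\lambda|$. By Carath\'eodory's theorem it agrees on $E$ with a positive measure $\nu''$ having at most $\dim E$ atoms. By H\"older's inequality,
\[
\|\nu''\|_\theta\le(\dim E)^{1-\theta}(3\eta|M_\lambda|)^\theta\le C\eta^\theta|M_\lambda|,
\]
with $C$ independent of $\eta$. We use the cubature measure $\nu'+\nu''$, let $\lambda\to\infty$, and then let $\eta\to0$. This gives $\limsup c_\theta(M_\lambda)\le c(n,\theta)$.

Finally, the atoms of a cubature measure are bounded by Lemma \ref{mass}, so $\|\nu\|_\theta\ge c|M_\lambda|$ and the limit is positive.
\end{proof}

We call a real radial Schwartz function $f$ an \emph{auxiliary function} if
\[
f\ge0,\qquad f(0)>0,\qquad\widehat f(0)=1,\qquad\widehat f(\xi)\le0\ \text{ for }|\xi|\ge1 .
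\]
For $n=2,8,24$ let $\Lambda_n$ be the hexagonal, $E_8$ or Leech lattice, scaled to have minimal length $1$. Its covolume is $v_n=\frac{\sqrt3}2$, $2^{-4}$, $2^{-24}$ respectively. The lattice $\Gamma_n=2\pi\Lambda_n^*$ has density $D_n=(2\pi)^{-n}v_n$, and $\gamma_n=|\Sp^n|D_n$. We quote the sharpness of the Cohn--Elkies bound in the following form, in which the usual Cohn--Elkies function is $\widehat f$.

\begin{theorem}[\cite{Op,V,CKMRV}]\label{magic}
For $n\in\{2,8,24\}$ there is an auxiliary function with $f(0)=D_n$.
\end{theorem}

For $n=8,24$, the integral formulas in \cite{V,CKMRV} express $f(D_n^{-1/n}x)$, for $|x|^2\notin2\Z$, as $\sin^2(\pi|x|^2/2)$ times a positive factor. Thus in these two dimensions
\begin{equation}\label{zeros}
f(x)=0\quad\Longrightarrow\quad D_n^{2/n}|x|^2\in2\Z .
\end{equation}

Given an auxiliary function $f$ and a cubature measure $\nu$, we write
\begin{equation}\label{F}
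D=f(0),\qquad F(x)=\int f(d(x,y))\,d\nu(y).
\end{equation}
By Lemma \ref{mass}, \eqref{ker} and \eqref{tail}, $F$ is bounded and Lipschitz uniformly in $\lambda$ and $\nu$, and $|F-f_\lambda\nu|\le C/\lambda$.

\begin{lemma}\label{lp}
We have $\int F\,d\nu\le(1+C/\lambda)|M_\lambda|$ and $\int F^{\theta-1}d\nu\ge(1-C/\lambda)|M_\lambda|$.
\end{lemma}

\begin{proof}
Expand $\iint f_\lambda\,d\nu\,d\nu$ in eigenfunctions. The eigenvalue $0$ contributes $|M_\lambda|$, those in $(0,1]$ contribute nothing, and the others contribute nonpositive terms. This proves the first inequality. The second follows from it by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{scale} and Proposition \ref{weyl}, the limit exists and equals $|\Sp^n|c(n,\theta)^{1/(1-\theta)}$. An atomic cubature measure has $D\nu_i\le F(x_i)$, so
\[
\|\nu\|_\theta\ge D^{1-\theta}\int F^{\theta-1}d\nu .
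\]
Lemma \ref{lp} gives $c(n,\theta)\ge f(0)^{1-\theta}$ for every auxiliary function. For $n\in\{2,8,24\}$, Theorem \ref{magic} and \eqref{per} with $X=\Gamma_n$ now give $c(n,\theta)=D_n^{1-\theta}$.
\end{proof}

\begin{proposition}\label{crystal}
Let $n=8$ or $24$, and let $\nu^\lambda$ be cubature measures with $\|\nu^\lambda\|_\theta/|M_\lambda|\to c(n,\theta)$. There are sets $G_\lambda\subset M_\lambda$ of volume $(1-o(1))|M_\lambda|$ such that every local limit of $\nu^\lambda$ at points of $G_\lambda$ equals $\nu_{\Gamma_n}$ up to an isometry.
\end{proposition}

\begin{proof}
Use the function of Theorem \ref{magic}. For each atom put $t_i=D\nu_i$ and
\[
s_i=\big[t_i^{\theta-1}-1+(1-\theta)(t_i-1)\big]+(1-\theta)\sum_{k\ne i}\nu_kf(d(x_i,x_k)).
\]
Both terms are nonnegative, and the first is small only if $t_i$ is close to $1$. By Lemma \ref{lp} and the hypothesis, $\sum_i\nu_is_i=o(|M_\lambda|)$. Let $G_\lambda$ be the set of $x$ for which the atoms in $B_L(x)$ contribute at most $1/L$ to this sum. If $L=L(\lambda)\to\infty$ slowly enough, then $G_\lambda$ has volume $(1-o(1))|M_\lambda|$ by Markov's inequality.

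A local limit at points of $G_\lambda$ has the form $\nu=D^{-1}\sum_{x\in X}\delta_x$, with $f(x-y)=0$ for distinct $x,y\in X$. Since $\nu\in\cM$,
\begin{equation}\label{mean}
\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}e^{ix\cdot\xi}d\nu=\begin{cases}1,&\xi=0,\\0,&0<|\xi|<1.\end{cases}
\end{equation}
Translate so that $0\in X$, and let $\Gamma$ be the group generated by $X$. By \eqref{zeros}, $D^{1/n}\Gamma$ is an even integral lattice. It contains a set of density $1$, so it has full rank and is unimodular. By \eqref{mean}, $2\pi\Gamma^*$ has no nonzero vector in $B_1$. For $n=24$ this says that $D^{1/n}\Gamma$ has no vector of squared length $2$. The classification of even unimodular lattices now shows that $\Gamma$ is congruent to $\Gamma_n$. Finally $\nu_\Gamma-\nu$ is a positive measure whose convolution with the function $K$ of Lemma \ref{mass} vanishes. Hence $\nu=\nu_\Gamma$.
\end{proof}

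\section{A Sobolev inequality with uniform constants}\label{s4}

In this section $M=\Sp^n$ and $\theta=p/p^*$. The dimension and the auxiliary function are arbitrary.

\begin{proposition}\label{propS}
Assume $1<p\le2$ and $p<n$. If $u\in W^{1,p}(M_\lambda)$ and $\nu=|u|^{p^*}\mu$ is a cubature measure, then
\[
D^{1-\theta}|M_\lambda|\le\Big(1+\frac C\lambda\Big)S_{n,p}^p\int|\nabla u|^pd\mu+C\int|u|^pd\mu .
\]
\end{proposition}

We localize at a small but fixed scale $r$. The resulting loss is paid for by a remainder in H\"older's inequality. If $q>1$ and $h$ is a random variable with values in $[0,H]$, then
\begin{equation}\label{var}
(\mathbb Eh^q)^{1/q}\ge\mathbb Eh+\frac{\min(q,2)-1}{2H}\operatorname{Var}h .
\end{equation}
To see this we may assume $q\le2$ and $H=1$. On $(0,1]$ we have $(t^q)''\ge q(q-1)$, so $\mathbb Eh^q\ge(\mathbb Eh)^q+\frac{q(q-1)}2\operatorname{Var}h$. It remains to use $(t^{1/q})'\ge1/q$.

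\begin{proof}[Proof of Proposition \ref{propS}]
Let $0<r<1$ and
\[
h_z(x)=H\Big(1-\frac{d(x,z)}r\Big)_+^p,\qquad\phi_z=h_z^{1/p},\qquad T(z)=\|\phi_zu\|_{L^{p^*}}^p .
\]
Here $H$, which is comparable to $r^{-n}$, is chosen so that $\int h_z(x)\,d\mu(z)=1$ for all $x$. For $1<p\le2$ we have
\begin{equation}\label{ab}
|a+b|^p\le|a|^p+p|a|^{p-2}a\cdot b+C|b|^p .
\end{equation}
With $a=\phi_z\nabla u$ and $b=u\nabla\phi_z$, the middle term is $u|\nabla u|^{p-2}\nabla u\cdot\nabla h_z$, whose integral in $z$ vanishes. So the Euclidean Sobolev inequality, applied to $\phi_zu$ in normal coordinates, gives
\begin{equation}\label{up}
\int T\,d\mu\le\Big(1+\frac C\lambda\Big)S_{n,p}^p\int|\nabla u|^pd\mu+Cr^{-p}\int|u|^pd\mu .
\end{equation}

Put $V(z)=\nu(B_r(z))$ and $W(x)=\nu(B_{2r}(x))$. If $V(z)>0$, we apply \eqref{var} with $q=1/\theta$ to the normalized restriction of $\nu$ to $B_r(z)$:
\[
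T(z)\ge V(z)^{\theta-1}\!\int h_z\,d\nu+\frac cH V(z)^{\theta-2}\!\iint_{B_r(z)^2}(h_z(x)-h_z(y))^2d\nu(x)\,d\nu(y).
\]
For $x\in B_r(z)$ we have $V(z)\le W(x)$, and by convexity
\[
V(z)^{\theta-1}\ge W(x)^{\theta-1}+(1-\theta)W(x)^{\theta-2}\,\nu\big(B_{2r}(x)\setminus B_r(z)\big).
\]
Also $h_z(x)\ge H^{-1}(h_z(x)-h_z(y))^2$ when $y\notin B_r(z)$. Therefore $T(z)$ is at least
\begin{equation}\label{T}
\int_{B_r(z)}\Big[h_z(x)W(x)^{\theta-1}+\frac cHW(x)^{\theta-2}\!\int_{B_{2r}(x)}(h_z(x)-h_z(y))^2d\nu(y)\Big]d\nu(x).
\end{equation}

Let $0<d(x,y)<2r$. Consider the points $z$ with $r/4<d(x,z)<r/2$ for which the angle at $x$ between $y$ and $z$ is at least $3\pi/4$. They form a set of volume at least $cr^n$. For such $z$, convexity of $d(z,\cdot)$ gives $d(z,y)\ge d(z,x)+d(x,y)/\sqrt2$, and so $h_z(x)-h_z(y)\ge cHd(x,y)/r$. Integrating \eqref{T} in $z$, we obtain
\[
\int T\,d\mu\ge\int W^{\theta-1}(1+c_1r^{-2}s)\,d\nu,\qquad s(x)=\frac1{W(x)}\int_{B_{2r}(x)}d(x,y)^2d\nu(y),
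\]
with $c_1>0$ independent of $r$. Note that $s\le4r^2$.

Since $f$ is smooth, radial and nonnegative, $f(t)\ge D(1-C_1t^2)_+$ for some $C_1$. Hence $F\ge DW(1-C_1s)$. Fix $r$ so small that $8C_1r^2\le1$ and $2C_1\le c_1r^{-2}$. Then
\[
(F/D)^{\theta-1}\le W^{\theta-1}(1+2C_1s)\le W^{\theta-1}(1+c_1r^{-2}s).
\]
By Lemma \ref{lp}, $\int T\,d\mu\ge(1-C/\lambda)D^{1-\theta}|M_\lambda|$. Together with \eqref{up}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For bounded $m$, \eqref{sob} follows from the ordinary Sobolev inequality by taking $C$ large. For large $m$, normalize $|u|^{p^*}$ to have average $1$ and apply Proposition \ref{propS} with $D=D_n$. On the unit sphere the conclusion reads
\[
(\gamma_n\lambda^n)^{p/n}\|u\|_{L^{p^*}}^p\le\Big(1+\frac C\lambda\Big)S_{n,p}^p\|\nabla u\|_{L^p}^p+C\lambda^p\|u\|_{L^p}^p .
\]
Since $\lambda\ge m$, this gives \eqref{sob}. For $p>2$, replace \eqref{ab} by $|a+b|^p\le(1+\varepsilon)|a|^p+C_\varepsilon|b|^p$; nothing else changes.
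\end{proof}

\section{A Moser--Trudinger--Onofri inequality with uniform constants}\label{s5}

Now $M=\Sp^2$ and $\Omega=(1+d)^{-3}$. Integrals are taken against $\mu$, and $\|\cdot\|$ is the $L^2(M_\lambda)$ norm. Throughout, $w\in H^1(M_\lambda)$, $\rho=e^w$, and $\nu=\rho\mu$ is a cubature measure. By Trudinger's inequality $\rho\in L^q$ for all finite $q$. We keep the notation \eqref{F}.

\begin{proposition}\label{propO}
We have
\[
\Big(1-\frac C\lambda\Big)D\int(-w)\le\frac1{16\pi}\|\nabla w\|^2+C|M_\lambda| .
\]
\end{proposition}

The energy of a peak of $\rho$ is proportional to the depth of $w$ around it, and this depth may vary over the sphere. For this reason Lemma \ref{lp} is not enough, and we need a version of it with a weight.

Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$. The corresponding eigenvalue of $-\Delta$ is $\omega_l=l(l+1)/\lambda^2$. With $\psi$ as in Lemma \ref{mass}, let $A$ be the operator with kernel
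\[
k(x,y)=\psi_\lambda(x,y)^2\Big/\int\psi_\lambda(x,\cdot)^2 .
\]
The denominator is independent of $x$ and tends to $\int_{\R^2}\psi^2$. Thus $k$ is zonal, $k(x,\cdot)\in\cP_m$, $0\le k\le C\Omega^2$, and $A1=A\rho=1$. Write $A=\sum_l\alpha_l\Pi_l$. The Legendre polynomials satisfy $1-P_l(t)\le\frac12l(l+1)(1-t)$ on $[-1,1]$, so
\begin{equation}\label{mult}
|\alpha_l|\le1,\qquad1-\alpha_l\le C\omega_l,\qquad\alpha_l=0\ \text{ for }l>m .
\end{equation}
By Lemma \ref{mass}, \eqref{tail} and the triangle inequality,
\begin{equation}\label{conv}
\int\Omega(x,y)\Omega(y,z)(\rho(y)+1)\,d\mu(y)\le C\Omega(x,z).
\end{equation}
For a continuous function $\phi$ we put
\[
[\phi]^2=\iint(\phi(x)-\phi(y))^2\,\Omega(x,y).
\]

\begin{lemma}\label{wlp}
If $\phi$ is continuous and $b=A(\phi^2)$, then
\[
\int b\rho\,(F-1)\le\frac C\lambda\int b+C[\phi]^2 .
\]
\end{lemma}

\begin{proof}
Put $h=\rho-1$ and $\beta=A\phi$. Both $h$ and $f_\lambda h$ are orthogonal to $\cP_m$, which contains $b\geq0$. Also $|F-1-f_\lambda h|\le C/\lambda$ and $|f_\lambda h|\le C$. So it suffices to bound by $C[\phi]^2$ the quantity
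\begin{align*}
\int bh\,f_\lambda h={}&\int(b-\beta^2)h\,f_\lambda h+\frac12\iint(\beta(x)-\beta(y))^2h(x)h(y)f_\lambda(x,y)\\
&+\int\beta h\,f_\lambda(\beta h).
\end{align*}
Let $Q(x,y)=\iint k(x,x')k(y,y')(\phi(x')-\phi(y'))^2d\mu(x')d\mu(y')$. Then $b(x)-\beta(x)^2=\frac12Q(x,x)$ and $(\beta(x)-\beta(y))^2\le Q(x,y)$. By \eqref{conv}, the first two terms are at most $C[\phi]^2$.

For the third term, note that $\widehat f(\xi)\le C(1-|\xi|^2)_+$, and that $1-\omega_l\le2(m-l)/m$ for $l\le m$. Hence
\begin{equation}\label{edge}
\int\beta h\,f_\lambda(\beta h)\le\frac Cm\sum_{l\le m}(m-l)\|\Pi_l(\beta h)\|^2=\frac Cm\sum_{j=1}^m\|\Pi_{\le m-j}(\beta h)\|^2 .
\end{equation}
By \eqref{ker}, the elements of $\cP_m$ are reproduced by a kernel bounded by $C\Omega$. The Cauchy--Schwarz inequality and \eqref{tail} then give $\int q^2|h|\le C\|q\|^2$ for $q\in\cP_m$. If $q\in\cP_{m-j}$, then $q\,\Pi_{\le j}\beta\in\cP_m$ is orthogonal to $h$. Consequently
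\[
\Big|\int q\beta h\Big|=\Big|\int q\,(\Pi_{>j}\beta)\,h\Big|\le C\|q\|\,\|\Pi_{>j}\beta\|\le C\|q\|\,\|\Pi_{>j}\phi\| .
\]
So \eqref{edge} is at most $C\sum_l\min(l/m,1)\|\Pi_l\phi\|^2$.

On the other hand, the Funk--Hecke formula gives
\[
[\phi]^2=2\sum_l\|\Pi_l\phi\|^2\int\Big(1-P_l\Big(\cos\frac{d(x,y)}\lambda\Big)\Big)\Omega(x,y)\,d\mu(y).
\]
The integrand is nonnegative. For $l\geq1$, Bernstein's bound $P_l(\cos t)^2\le2/(\pi l\sin t)$ shows that $1-P_l(\cos t)\ge c$ when $1/l\le t\le\pi/2$. So the integral is at least $c\int_{\lambda/l}^{\pi\lambda/2}r(1+r)^{-3}dr\ge c\min(l/m,1)$. The lemma follows.
\end{proof}

\begin{lemma}\label{root}
If $v\ge0$ is smooth, then $[\sqrt v\,]^2\le C|M_\lambda|^{1/2}\|\nabla v\|$.
\end{lemma}

\begin{proof}
We may assume that $v$ is not constant. We use the standard pointwise inequality $|v(x)-v(y)|\le d(x,y)(g(x)+g(y))$, where $g$ is a constant multiple of the maximal function of $|\nabla v|$ (see \cite{Haj}). Let $g_*^{3/2}$ be the maximal function of $g^{3/2}$. Then $g_*\ge g$ a.e. and $\|g_*\|\le C\|\nabla v\|$. These estimates are invariant under scaling, hence uniform in $\lambda$.

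By symmetry it is enough to integrate over the pairs with $v(y)<v(x)$. For these,
\[
\big(\sqrt{v(x)}-\sqrt{v(y)}\big)^2\le\min\big\{v(x)^{-1/2}|v(x)-v(y)|^{3/2},\ v(x)\big\}.
\]
Use the first bound for $d(x,y)<R$ and the second for $d(x,y)\ge R$. Since $\Omega\le d^{-3}$, the integral in $y$ is at most
\[
Cv(x)^{-1/2}R^{1/2}g_*(x)^{3/2}+Cv(x)/R .
\]
For $R=v(x)/g_*(x)$ this is at most $Cg_*(x)$. Now integrate in $x$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Next we introduce the test density
\[
\sigma=Da\rho,\qquad a=(2-F)_+ .
\]
The function $a$ is uniformly bounded and Lipschitz, and $aF\le1$. The last inequality says that no peak of $\sigma$ has mass greater than $1$. It leads to a logarithmic Hardy--Littlewood--Sobolev inequality with an error proportional to the area.

\begin{lemma}\label{hls}
We have $\iint\sigma(x)\sigma(y)\log_+d(x,y)^{-2}\le\int\sigma w+C|M_\lambda|$.
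\end{lemma}

\begin{proof}
Write $d=d(x,y)$, and let all double integrals be over $d<1$. The symmetric function
\[
\tau(x,y)=D\rho(x)\rho(y)f(d)\min(a(x),a(y))^2
\]
satisfies $\int\tau(x,\cdot)\le D\rho a^2F\le\sigma$. Moreover $\sigma(x)\sigma(y)\le\tau+Cd\,\rho(x)\rho(y)$, and $\iint\rho(x)\rho(y)\le C|M_\lambda|$. So it suffices to estimate $\iint\tau\log d^{-2}$.

Put $s=d^2\rho(x)$ and $t=d^2\rho(y)$. Then
\[
\log d^{-2}\le\tfrac12\big(w_+(x)+w_+(y)\big)+\tfrac12\log_+\frac1{st} .
\]
The first term contributes at most $\int\sigma w_+\le\int\sigma w+C|M_\lambda|$, since $\rho w\ge-1/e$. For the second we use $\tau\le Cd^{-4}st$ and
\[
st\log_+\frac1{st}\le C\min(1,(st)^{3/4})\le C\min(1,s^{3/2})+C\min(1,t^{3/2}).
\]
In polar coordinates about $x$,
\[
\int d^{-4}\min(1,s^{3/2})\,d\mu(y)\le\pi\rho(x)\int_0^\infty\min(1,s^{3/2})\frac{ds}{s^2}=3\pi\rho(x).
\]
The term with $t$ is symmetric to this one, and $\int\rho=|M_\lambda|$.
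\end{proof}

\begin{proof}[Proof of Proposition \ref{propO}]
Put $v=-Aw$ and $b=Av$. By Jensen's inequality, $v\ge-\log A\rho=0$. Also $\int b\rho=\int b=\int(-w)$. Let $U$ solve $-\Delta U=\sigma-A^2\sigma$. Then $\int\nabla w\cdot\nabla U=\int\sigma w+\int\sigma b$. As in the duality between the Onofri and logarithmic Hardy--Littlewood--Sobolev inequalities \cite{CL}, we complete the square:
\begin{equation}\label{square}
\frac{\|\nabla w\|^2}{16\pi}=\int\sigma b+\Big(\int\sigma w-4\pi\|\nabla U\|^2\Big)+\frac{\|\nabla(w-8\pi U)\|^2}{16\pi}.
\end{equation}
We estimate the three terms in turn.

Since $b\ge0$, Lemmas \ref{wlp} and \ref{root} with $\phi=\sqrt v$ give
\begin{equation}\label{first}
\int\sigma b\ge D\int b\rho(2-F)\ge\Big(1-\frac C\lambda\Big)D\int(-w)-C|M_\lambda|^{1/2}\|\nabla v\| .
\end{equation}

The kernel of $G=(1-\Delta)^{-1}$ satisfies, uniformly in $\lambda$,
\[
0\le4\pi G(x,y)\le\log_+d(x,y)^{-2}+C\Omega(x,y).
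\]
This follows by cutting off the Euclidean fundamental solution and applying the maximum principle to the error, with barrier $(C+|x-y|^2)^{-3/2}$, where $|x-y|$ is the chordal distance. Hence $G^2$ has kernel at most $C\Omega$, and $\|G\sigma\|^2\le C|M_\lambda|$. By \eqref{mult}, for $l\ge1$,
\[
\frac{(1-\alpha_l^2)^2}{\omega_l}\le\frac1{1+\omega_l}+\frac C{(1+\omega_l)^2},\qquad
\frac{\alpha_l^2(1-\alpha_l^2)^2}{\omega_l}\le\frac C{(1+\omega_l)^2}.
\]
The first of these bounds and Lemma \ref{hls} give
\[
4\pi\|\nabla U\|^2\le4\pi\int\sigma G\sigma+C|M_\lambda|\le\int\sigma w+C|M_\lambda| .
\]
So the second term of \eqref{square} is at least $-C|M_\lambda|$.

The second bound gives $\|\nabla AU\|^2\le C|M_\lambda|$. Since $|\alpha_l|\le1$,
\[
\|\nabla(w-8\pi U)\|^2\ge\|\nabla(v+8\pi AU)\|^2\ge\tfrac12\|\nabla v\|^2-C|M_\lambda| .
\]
Thus the third term of \eqref{square} absorbs the last term of \eqref{first}, up to $C|M_\lambda|$.
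\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For bounded $m$ use Onofri's inequality \cite{On}. For large $m$, let $L$ be the left side of \eqref{mto} and put $w=2u-L$. Then $e^w\mu$ is a cubature measure on $M_\lambda$, $\int(-w)=L|M_\lambda|$, and $\|\nabla w\|^2=4\|\nabla u\|_{L^2(\Sp^2)}^2$. Apply Proposition \ref{propO} with $D=D_2$, and note that $4\pi D_2|M_\lambda|=2\sqrt3\,m(m+1)$.
\end{proof}

\section{Further discussions}\label{s6}

We first show that the leading coefficients in Theorems \ref{thm2} and \ref{thm3} are optimal.

\begin{lemma}\label{opt}
Let $n\in\{2,8,24\}$ and $1<p<n$, and fix $a,C>0$. If \eqref{sob} holds for infinitely many $m$ with leading coefficient $am^{-p}$, then $a\ge S_{n,p}^p\gamma_n^{-p/n}$. If \eqref{mto} holds for infinitely many $m$ with leading coefficient $am^{-2}$, then $a\ge\frac1{2\sqrt3}$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be a smooth positive function with average $1$ on the torus $\mathbb T=\R^n/\Gamma_n$, whose volume is $1/D_n$. Its frequencies lie in $\Lambda_n$, so $\rho_0\,dz\in\cM$. Use this measure in every chart in \eqref{patch}, and let $\rho$ be the density of $\widetilde\nu-e_\lambda\mu$. In each chart $\rho=1+\varphi(\rho_0-1)-e_\lambda$. By Lemma \ref{glue}, $\rho\mu$ is a cubature measure for large $\lambda$.

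The functions $\rho$, $1/\rho$ and $|\nabla\rho|$ are then bounded in terms of $\rho_0$ alone. Outside a set of volume $\eta|M_\lambda|$, the function $\rho$ is $C^1$ close to copies of $\rho_0$ on large balls, distorted by a factor $1+O(\eta)$. So the average over $M_\lambda$ of any continuous function of $(\rho,|\nabla\rho|)$ approaches the corresponding average for $\rho_0$ over $\mathbb T$, when first $\lambda\to\infty$ and then $\eta\to0$.

In the first case, test with $u=\rho^{1/p^*}$. In the limit $u_0=\rho_0^{1/p^*}$ satisfies
\[
\|u_0\|_{L^{p^*}(\mathbb T)}^p\le\gamma_n^{p/n}\big(a\|\nabla u_0\|_{L^p(\mathbb T)}^p+C\|u_0\|_{L^p(\mathbb T)}^p\big).
\]
By homogeneity and density this holds for all nonnegative $u_0\in W^{1,p}(\mathbb T)$. Concentrating $u_0$ at a point gives $a\gamma_n^{p/n}\ge S_{n,p}^p$.

In the second case, test with $\frac12\log\rho$ minus its average. We find that every smooth $u_0$ on $\mathbb T$ with average $0$ satisfies
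\[
\log\Big(D_2\int_{\mathbb T}e^{2u_0}\Big)\le a\gamma_2\|\nabla u_0\|_{L^2(\mathbb T)}^2+C .
\]
Moser's test functions \cite{Mo} give $a\gamma_2\ge\frac1{4\pi}$, that is, $a\ge\frac1{2\sqrt3}$.
\end{proof}

\subsection{The additive constant on $\Sp^2$}
Chang and Hang \cite{ChH} ask for the best additive constant in their inequality. Let $c_m$ be the best constant in \eqref{CH}. We have $c_1=0$ by \cite{GuM}, and \eqref{widom} suggests that $c_m=0$ for all $m$. On the other hand, counting equations and unknowns suggests that $N_m\sim m^2/3$ (\cite{Mc}). These two expectations are incompatible.

\begin{corollary}
If the sequence $c_m$ is bounded, then $N_m/m^2\to\frac{\sqrt3}{2\pi}=0.2756\ldots$
\end{corollary}

\begin{proof}
H\"older's inequality gives $N_m^{1-\theta}\ge\Theta(m,\theta,2)$, so $\liminf N_m/m^2\ge\gamma_2$. Lemma \ref{opt}, applied to \eqref{CH}, gives $\limsup N_m/m^2\le\gamma_2$.
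\end{proof}

We do not know whether the additive constant in \eqref{mto} can be taken to be $0$. It can if we give up an absolute factor.

\begin{proposition}
Under the assumptions of Theorem \ref{thm3},
\[
\log\Big(\frac1{4\pi}\int_{\Sp^2}e^{2u}d\mu\Big)\le\frac C{m^2}\|\nabla u\|_{L^2}^2 .
\]
\end{proposition}

\begin{proof}
We may assume that $m$ is large. In the notation of Section \ref{s5} we must show $\int(-w)\le C\|\nabla w\|^2$. Put $z=w-Aw$ and $\Psi=\rho\log\rho-\rho+1$. By \eqref{mult}, $\|z\|_{H^1}\le C\|\nabla w\|$. Since $Aw\in\cP_m$,
\[
\int\Psi+\int(-w)=\int(\rho-1)w=\int(\rho-1)z .
\]
Partition $M_\lambda$ into sets $Q_i$ contained in unit balls with bounded overlap. Let $e_i$ be the squared $H^1$ norm of $z$ on the $i$th ball. Young's inequality gives, for any real $t$,
\[
(\rho-1)z\le\Psi+e^{z-t}-1-z+t\rho .
\]
Take $t=0$ if $e_i\le1$, and $t=Ce_i$ with $C$ large otherwise. In both cases Trudinger's inequality and Lemma \ref{mass} yield $\int_{Q_i}(\rho-1)z\le\int_{Q_i}\Psi+Ce_i$. Now sum over $i$.
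\end{proof}

\subsection{Other dimensions}
In every dimension, the proof of Theorem \ref{thm1} places $\gamma(n,\theta)/|\Sp^n|$ between $\sup f(0)$ and $(2\pi)^{-n}v$, where $v$ is the covolume of any lattice of minimal length $1$. The best known lattice need not give the answer. Let $Y\subset\{0,1\}^{12}$ consist of the $24$ sign patterns of the rows of a Hadamard matrix of order $12$ and of their negatives. Then $\sum_{y\in Y}(-1)^{k\cdot y}=0$ for all $k\in\Z^{12}$ with $0<|k|^2\le3$. So $X=2\pi(Y+2\Z^{12})$ has $\nu_X\in\cM$, and \eqref{per} gives
\[
\gamma(12,\theta)\le24\,(4\pi)^{-12}|\Sp^{12}| .
\]
The Coxeter--Todd lattice gives $27$ in place of $24$. It would be interesting to find $\gamma(3,\theta)$ and $\gamma(4,\theta)$, and to know whether $\gamma(n,\theta)$ ever depends on $\theta$.

\end{document}
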